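\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Plurigenera of threefolds of general type]{A short proof of the Chen--Chen theorem on plurigenera of threefolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\OO}{{\mathcal O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}

\begin{document}

\begin{abstract}
Let $V$ be a smooth complex projective 3-fold of general type. J.~A.~Chen and M.~Chen showed that $P_{12}(V)>0$ and that $P_{m_0}(V)\ge 2$ for some $m_0\le 24$. We deduce both statements from one parallelogram identity for the terms of Reid's plurigenus formula. The argument needs neither the theory of packings nor any earlier result on small values of $\chi(\OO_V)$, and every computation can be checked by hand.
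\end{abstract}

\maketitle

\section{\bf Introduction}

Let $Y$ be a smooth projective variety of general type, with plurigenera $P_m=h^0(Y,mK_Y)$ and pluricanonical maps $\varphi_m$. By Hacon--M$^{\text{c}}$Kernan \cite{HM}, Takayama \cite{Ta} and Tsuji \cite{Ts}, $\varphi_m$ is birational as soon as $m$ exceeds a constant depending only on $\dim Y$. For 3-folds, Koll\'ar \cite{Kol} reduced the search for an explicit constant to the search for an explicit $m_0$ with $P_{m_0}\ge2$. Iano-Fletcher \cite{Flt} found such a number when $\chi(\OO_Y)=1$. The general case was settled by J.~A.~Chen and M.~Chen, and our purpose is to give a short proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{CC1}}]\label{main}
Every smooth complex projective 3-fold $V$ of general type satisfies:
\begin{itemize}
\item[(1)] $P_{12}>0$;
\item[(2)] $P_{m_0}\ge2$ for at least one integer $m_0$ with $1\le m_0\le24$.
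\end{itemize}
\end{thm}

As in \cite{CC1}, this has the following consequence.

\begin{cor}\label{birat}
For such a 3-fold, $\varphi_m$ is birational whenever $m\ge126$, and $\Vol(V)\ge\frac{1}{63\cdot126^2}$.
\end{cor}

The proof in \cite{CC1} builds a theory of packings of baskets and computes the canonical sequence of a basket up to level $12$. It quotes earlier work for $\chi(\OO_V)\le1$. For $\chi(\OO_V)\ge2$, part (2) is divided into ten cases and nine subcases, in which the possible baskets are listed and their invariants are computed. Chen and Hacon \cite{CH} gave a simpler, inductive proof of two of the inequalities involved, which yields a uniform but unspecified $m_0$. A fuller classification in \cite{CC2} gives the sharper statements $P_{24}\ge2$ and $m_0\le18$, which we do not address. Later work, such as \cite{CC3} and the recent paper \cite{BDY} on the minimal volume, takes these results as input. We know of no earlier proof of Theorem \ref{main} that avoids packings.

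Our idea is the following. For a pair $(b,r)$ in the basket of a minimal model, let $d_j$ be the distance from $jb$ to $r\bZ$. Up to a constant, the differences $P_{j+1}-P_j$ form a sequence $M_j$ with
$$2M_p+2M_q-M_{p+q}-M_{p-q}=\sum_{(b,r)}\min(d_p,d_q).$$
Since $\min(d_1,d_n)\le d_n$, we obtain at once, for every $n\ge3$,
\begin{equation}\label{family}
P_{n+1}+P_{n+2}+P_{2n}\ \ge\ 2P_2+P_{n-1}+P_n+P_{2n+1},
\end{equation}
with an exact formula for the difference of the two sides. Together with multiplication of sections, this reduces Theorem \ref{main} to the case $P_2=\cdots=P_6=0$. A few more instances of the same identity settle that case. Only one basket has to be written down.

Several ingredients are borrowed. The local form of the identity is a classical property of the periodic second Bernoulli function, familiar from local heights on the Tate curve (see \cite[Chapter VI]{Sil}). A different formula with a minimum, describing the effect of a packing, appears in \cite[Section 2]{CH}. The case $n=3$ of \eqref{family} is in \cite{CC1,CH}, and the cases $n=4,5,6$ can be extracted from \cite[(3.9)--(3.13)]{CC1}. The plan of playing such inequalities against multiplication of sections comes from \cite[Section 4]{CC1}. So do Lemma \ref{gcd} and, in substance, the reduction in Theorem \ref{p12} and much of Claim 1 in Theorem \ref{p24}. The coordinates $s,t$ of \ref{types} are the multiplicities in the basket $B^{(5)}$ of \cite{CC1}. We prove all of this where it is needed. The only results quoted in the proof of Theorem \ref{main} are those stated in \ref{RR}.

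Section 2 contains the identity and the inequalities \eqref{family}. Section 3 treats 3-folds with $P_2=\cdots=P_6=0$, and Section 4 completes the proof. All varieties are complex, and we write $x^+=\max(x,0)$.

\section{\bf Baskets and the parallelogram identity}

\begin{setup}\label{RR}{\bf Reid's formula.}
By the 3-dimensional Minimal Model Program (see \cite{KM}), $V$ is birational to a projective 3-fold $X$ with $\bQ$-factorial terminal singularities and with $K_X$ nef and big. Put $K^3=K_X^3>0$ and $\chi=\chi(\OO_X)$. Reid's Riemann--Roch formula \cite[10.3]{YPG}, combined with Kawamata--Viehweg vanishing, says the following. There is a finite collection $B$ of pairs of coprime integers $(b,r)$ with $0<b\le r/2$, repetitions allowed, such that for all $m\ge2$
\begin{equation}\label{reid}
P_m=\frac{m(m-1)(2m-1)}{12}K^3-(2m-1)\chi+\sum_{(b,r)\in B}\ \sum_{j=1}^{m-1}h_r(jb).
\end{equation}
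Here $h_r(k)=\bar k(r-\bar k)/(2r)$, where $\bar k\in\{0,\dots,r-1\}$ is the residue of $k$ modulo $r$. One calls $B$ the {\it basket} of $X$.
\end{setup}

\begin{setup}{\bf Notation.}
For $j\in\bZ$ set
$$M_j:=\frac{j^2}{2}K^3+\sum_{(b,r)\in B}h_r(jb).$$
Then $M_0=0$ and $M_{-j}=M_j$, and \eqref{reid} becomes
\begin{equation}\label{M}
M_1=P_2+3\chi,\qquad M_j=P_{j+1}-P_j+2\chi\quad(j\ge2).
\end{equation}
For a pair $(b,r)$, let $d_j=d_j(b,r)$ be the distance from $jb$ to $r\bZ$. In particular $d_1=b$. We define
$$W_{p,q}:=\sum_{(b,r)\in B}\min(d_p,d_q),\qquad
E_n:=\sum_{(b,r)\in B}(d_n-b)^+\ \ge0.$$
\end{setup}

\begin{lem}\label{par}
For all positive integers $p$ and $q$,
$$W_{p,q}=2M_p+2M_q-M_{p+q}-M_{p-q}.$$
\end{lem}

\begin{proof}
The terms in $K^3$ cancel. Fix $(b,r)\in B$ and put $u=d_p$, $v=d_q$. The function $h_r$ is even and $r$-periodic, and $pb\equiv\pm u$, $qb\equiv\pm v$ modulo $r$. So the pair contributes
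$$2h_r(u)+2h_r(v)-h_r(u+v)-h_r(|u-v|)$$
to the right hand side. All four arguments lie in $[0,r]$, where $h_r(k)=\frac k2-\frac{k^2}{2r}$. The quadratic terms cancel again, and what is left is $\frac12(u+v-|u-v|)=\min(u,v)$.
\end{proof}

\begin{cor}\label{En}
For all $n\ge3$,
$$E_n=P_{n+1}+P_{n+2}+P_{2n}-P_{n-1}-P_n-P_{2n+1}-2P_2.$$
\end{cor}

\begin{proof}
By Lemma \ref{par},
$$E_n=W_{n,n}-W_{n,1}=M_{n+1}+2M_n+M_{n-1}-M_{2n}-2M_1.$$
Now substitute \eqref{M}. The terms in $\chi$ cancel.
\end{proof}

The instances we shall use are
\begin{align*}
E_3&=P_4+P_5+P_6-P_3-P_7-3P_2,\\
E_4&=P_5+P_6+P_8-P_3-P_4-P_9-2P_2,\\
E_5&=P_6+P_7+P_{10}-P_4-P_5-P_{11}-2P_2,\\
E_6&=P_7+P_8+P_{12}-P_5-P_6-P_{13}-2P_2,\\
E_7&=P_8+P_9+P_{14}-P_6-P_7-P_{15}-2P_2,\\
E_{10}&=P_{11}+P_{12}+P_{20}-P_9-P_{10}-P_{21}-2P_2,\\
E_{12}&=P_{13}+P_{14}+P_{24}-P_{11}-P_{12}-P_{25}-2P_2.
\end{align*}

\begin{lem}\label{E3}
The following statements hold.
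\begin{itemize}
\item[(i)] If $E_3=0$, then $b/r\ge1/4$ for all $(b,r)\in B$.
\item[(ii)] If $E_3=1$ and $E_6=0$, then $E_7>0$ and $E_{12}>0$.
\end{itemize}
\end{lem}

\begin{proof}
If $r\le4b$, then $d_3\le|3b-r|\le b$, so the pair contributes nothing to $E_3$. If $r>4b$, then $d_3=\min(3b,r-3b)$, so it contributes $\min(2b,r-4b)>0$. This gives (i).

If $E_3=1$, then some pair has $r=4b+1$. For this pair $d_6=2b-1$, so $E_6=0$ forces $b=1$. Thus $(1,5)\in B$, and $(1,5)$ has $d_7=d_{12}=2$.
\end{proof}

\section{\bf Threefolds with $P_2=\cdots=P_6=0$}

The following assumption is in force throughout this section.

\begin{setup}\label{ass}{\bf Assumption.} $P_2=P_3=P_4=P_5=P_6=0$.
\end{setup}

Since $0\le E_3=-P_7$, we have $P_7=E_3=0$. Hence
\begin{equation}\label{M0}
M_1=3\chi,\qquad M_2=\cdots=M_6=2\chi.
\end{equation}
Note that $\chi>0$, because $M_1\ge\frac12K^3>0$.

\begin{setup}\label{types}{\bf Three types of pairs.}
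By Lemma \ref{E3}(i), each pair in $B$ belongs to exactly one column of the table below. The row labelled $(b,r)$ defines integers $s,t\ge0$, which are coprime, and both positive in type II. The remaining rows are found by reducing $jb$ modulo $r$.
{\small
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{type}&\text{I}&\text{II}&\text{III}\\ \hline
b/r&[\frac14,\frac13]&(\frac13,\frac25)&[\frac25,\frac12]\\
(b,r)&s(1,4)+t(1,3)&s(2,5)+t(1,3)&s(2,5)+t(1,2)\\ \hline
d_1&s+t&2s+t&2s+t\\
d_2&2s+t&s+t&s\\
d_3&s&s&s+t\\
d_4&t&\min(3s+t,2s+2t)&2s\\
d_5&\min(s+2t,3s+t)&t&t\\
d_6&2s&2s&\min(3s,2s+2t)\\
d_7&|s-t|&\min(4s+t,s+2t)&|s-t|
\end{array}$$}
We write $\sum_{\rm I}$ and $\sum_{\rm II}$ for sums over the pairs of the indicated type.
\end{setup}

\begin{lem}\label{rows}
In each row of the following table, the quantity in the first column has the value in the second column. It is also the sum over $B$ of the contributions in the last three columns.
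{\footnotesize
$$\renewcommand{\arraystretch}{1.25}\setlength{\arraycolsep}{3pt}
\begin{array}{cl|c|c|c|c}
&&\text{\rm value}&\text{\rm I}&\text{\rm II}&\text{\rm III}\\ \hline
{\rm(a)}&W_{2,3}&3\chi&s&s&s\\
{\rm(b)}&W_{2,2}-W_{1,2}&\chi&s&0&0\\
{\rm(c)}&W_{2,3}-W_{3,4}&P_8&(s-t)^+&0&-\min(s,t)\\
{\rm(d)}&E_4&P_8-P_9&0&\min(s,t)&0\\
{\rm(e)}&W_{3,6}-W_{2,3}&\chi+P_9-P_{10}&0&0&\min(2s,t)\\
{\rm(f)}&E_5&P_{10}-P_{11}&\min(2s,t)&0&0\\
{\rm(g)}&W_{5,6}&3\chi+P_{11}-P_{12}&\min(2s,s+2t)&\min(2s,t)&\min(3s,t)\\
{\rm(h)}&W_{6,6}-2W_{2,3}&P_{12}-P_{13}&0&0&\min(s,2t)
\end{array}$$}
\end{lem}

\begin{proof}
The contributions are read off from \ref{types}, and the values of $E_4$ and $E_5$ from Corollary \ref{En}. For the other values, Lemma \ref{par} and \eqref{M0} give
\begin{gather*}
W_{1,2}=5\chi,\quad W_{2,2}=6\chi,\quad W_{2,3}=3\chi,\quad W_{3,4}=5\chi-M_7,\\
W_{3,6}=6\chi-M_9,\quad W_{5,6}=5\chi-M_{11},\quad W_{6,6}=8\chi-M_{12}.
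\end{gather*}
It remains to apply \eqref{M}.
\end{proof}

\begin{prop}\label{A}
Under Assumption \ref{ass}, $P_{12}>0$.
\end{prop}

\begin{proof}
Suppose $P_{12}=0$. By row (h) of Lemma \ref{rows}, every pair of type III has $st=0$, so it contributes nothing to rows (b)--(h). Rows (b), (e) and (f) then give
\begin{equation}\label{P11}
P_{11}=P_9+\sum\nolimits_{\rm I}\bigl(s-\min(2s,t)\bigr),
\end{equation}
while (c) and (d) give
$$\sum\nolimits_{\rm II}\min(2s,t)\le2\sum\nolimits_{\rm II}\min(s,t)=2\sum\nolimits_{\rm I}(s-t)^+-2P_9.$$
Inserting these two relations and $\chi=\sum_{\rm I}s$ into (g), we find
$$0=P_{12}=3\chi+P_{11}-W_{5,6}\ \ge\ 3P_9+\sum\nolimits_{\rm I}F(s,t),$$
where
\begin{align*}
F(s,t)&=4s-\min(2s,t)-\min(2s,s+2t)-2(s-t)^+\\
&=\bigl[(2s-t)^+-(2s-2t)^+\bigr]+(s-2t)^+.
\end{align*}
Both summands in the last line are non-negative. The first is positive if $0<t<2s$, and the second is positive if $0=t<2s$. Therefore $P_9=0$, and $t\ge2s$ for every pair of type I. Now \eqref{P11} reads $P_{11}=-\sum_{\rm I}s=-\chi<0$, which is absurd.
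\end{proof}

\begin{prop}\label{B}
Under Assumption \ref{ass}, suppose that $P_8=0$. Then one of $P_{12}$, $P_{14}$, $P_{18}$ is at least $2$.
\end{prop}

\begin{proof}
{\bf Step 1.} We show that $P_{14}=P_{13}+\chi$.

By (d), $P_9=0$ and there is no pair of type II. Rows (b), (c) and rows (e), (f) give, respectively,
\begin{equation}\label{mins}
\sum_B\min(s,t)=\chi,\qquad\sum_B\min(2s,t)=\chi-P_{11}.
\end{equation}
Since $P_{11}\ge0$, every pair has $\min(2s,t)=\min(s,t)$, that is, $s=0$ or $t\le s$. In the first case $d_6=0$, and in the second $d_7=s-t\le d_6$. In both cases $\min(d_6,d_7)=s-\min(s,t)$, so $W_{6,7}=2\chi$ by (a) and \eqref{mins}. On the other hand $M_7=2\chi$, so Lemma \ref{par} gives $W_{6,7}=3\chi+P_{13}-P_{14}$. The assertion follows.
\medskip

\noindent{\bf Step 2.} Assuming $P_{12}\le1$ and $P_{14}\le1$, we show that $P_{18}=2$.

By Step 1 and Proposition \ref{A}, we have $\chi=1$, $P_{13}=0$ and $P_{12}=1$. By (h), some pair of type III has $s=1$ and $t\ge1$. As $t\le s$, this pair is $(3,7)$. By \eqref{mins} all other pairs have $st=0$, so they are among $(1,2)$, $(1,3)$, $(1,4)$ and $(2,5)$.

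Row (b) shows that $(1,4)$ occurs once, and then (a) shows that $(2,5)$ occurs once. By Lemma \ref{par} and \eqref{M0}, $\sum_Bd_2=W_{2,2}=6$ and $\sum_Bd_3=W_{3,3}=6$. Hence $(1,3)$ and $(1,2)$ occur twice each, and
$$B=\{2\times(1,2),\ 2\times(1,3),\ (1,4),\ (2,5),\ (3,7)\}.$$
Formula \eqref{reid} with $m=2$ gives
$$K^3=6-\Bigl(1+\frac43+\frac34+\frac65+\frac{12}7\Bigr)=\frac1{420},$$
and with $m=18$ it gives
\[P_{18}=\frac{17}8-35+\Bigl(\frac92+8+\frac{43}8+7+10\Bigr)=2.\qedhere\]
\end{proof}

\section{\bf Proof of the main theorem}

We return to an arbitrary $V$ and reduce both parts of Theorem \ref{main} to Section 3. Multiplication by a non-zero section shows that $P_{m+n}\ge P_n$ whenever $P_m>0$. We use this fact, and the inequalities $E_n\ge0$, without further comment.

\begin{thm}\label{p12}
One has $P_{12}>0$.
\end{thm}

\begin{proof}
Suppose $P_{12}=0$, so that $P_2=P_3=P_4=P_6=0$. If $P_5>0$, then $P_7\le P_{12}=0$ and $P_8\le P_{13}$, whence $E_6\le-P_5<0$. Thus $P_5=0$ as well, and Proposition \ref{A} gives a contradiction.
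\end{proof}

\begin{lem}[{cf. \cite[Lemma 4.11]{CC1}}]\label{gcd}
Let $D_m\in|mK_V|$ and $D_n\in|nK_V|$ satisfy $nD_m=mD_n$. Then $P_{\gcd(m,n)}>0$. The equality $nD_m=mD_n$ is automatic when $P_{\operatorname{lcm}(m,n)}=1$.
\end{lem}

\begin{proof}
Write $g=\gcd(m,n)=um+vn$ with $u,v\in\bZ$. The integral divisor $uD_m+vD_n$ is linearly equivalent to $gK_V$. It equals $\frac gmD_m$, so it is effective. For the last assertion, put $l=\operatorname{lcm}(m,n)$ and note that $\frac lmD_m$ and $\frac lnD_n$ both belong to $|lK_V|$.
\end{proof}

\begin{thm}\label{p24}
One has $P_{m_0}\ge2$ for some $m_0$ with $1\le m_0\le24$.
\end{thm}

\begin{proof}
Suppose that $P_m\le1$ for all $m\le24$. Then $P_{12}=P_{24}=1$ by Theorem \ref{p12}, and Lemma \ref{gcd} shows:
\begin{equation}\label{star}
P_m>0,\ \ P_n>0,\ \ \operatorname{lcm}(m,n)\le24\quad\Longrightarrow\quad P_{\gcd(m,n)}>0.
\end{equation}

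\noindent{\bf Claim 1.} $P_1=P_2=P_3=P_4=P_8=0$.

If $P_2=1$, then $P_4=P_6=1$ and $P_7\ge P_5$, so $E_3<0$. Hence $P_2=0$, and so $P_1=0$.

If $P_3=1$, then $P_6=P_9=1$, while $P_5=P_8=0$ by \eqref{star}. This gives $E_4<0$. Hence $P_3=0$.

If $P_4=1$, then $P_{11}\ge P_7$, while $P_6=P_{10}=0$ by \eqref{star}. This gives $E_5<0$. Hence $P_4=0$, and \eqref{star} with $(m,n)=(8,12)$ yields $P_8=0$.
\medskip

\noindent{\bf Claim 2.} $P_6=0$.

Suppose $P_6=1$. Then
$$E_6=(P_7-P_{13})-P_5,\qquad E_7=(P_9-P_{15})+(P_{14}-1)-P_7,$$
and none of the terms in parentheses is positive. So $E_6=E_7=0$ and $P_5=P_7=0$. It follows that $E_3=1$, contrary to Lemma \ref{E3}(ii).
\medskip

\noindent{\bf Claim 3.} $P_5=0$.

Suppose $P_5=1$, so that $P_{10}=P_{15}=P_{20}=1$ and $P_{25}\ge1$.
\smallskip

{\bf Case 1.} $P_7=0$. Here $E_3=1$ and $E_6=-P_{13}$, so $E_6=P_{13}=0$. Then $E_{12}=P_{14}-P_{11}-P_{25}\le0$, contrary to Lemma \ref{E3}(ii).
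\smallskip

{\bf Case 2.} $P_7=1$. Here $P_{14}=P_{21}=1$. From $E_7=P_9-1$ we get $P_9=1$, and then from $E_{10}=P_{11}-1$ we get $P_{11}=1$. For $m=5,7,9,11$, let $D_m$ be the member of $|mK_V|$. Since $P_{14},P_{16},P_{20}\le1$, we have
$$D_5+D_9=2D_7,\qquad D_5+D_{11}=D_7+D_9,\qquad D_9+D_{11}=4D_5.$$
Eliminating $D_9$ and $D_{11}$ leaves $7D_5=5D_7$. By Lemma \ref{gcd}, $P_1>0$, contrary to Claim 1.
\medskip

By the three claims, Assumption \ref{ass} holds and $P_8=0$. Proposition \ref{B} now contradicts our hypothesis.
\end{proof}

Theorems \ref{p12} and \ref{p24} together are Theorem \ref{main}.

\begin{setup}{\bf Proof of Corollary \ref{birat}.}
We follow \cite{CC1}. By \cite[Theorem 0.1]{JPAA}, if $P_{m_0}\ge2$, then $\varphi_m$ is birational for all $m\ge5m_0+6$. Theorem \ref{p24} thus gives the first assertion. The image of $\varphi_{126}$ is birational to $V$, so it is not a linear space and has degree at least $2$. This degree is at most $126^3\Vol(V)$, which gives the second assertion. \qed
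\end{setup}

\end{document}
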